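\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,xcolor}
\usepackage[margin=1.125in]{geometry}
\usepackage[colorlinks=true,citecolor=green!50!black,linkcolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\st}{{\triangleright}}
\newcommand{\en}{{\triangleleft}}
\newcommand{\ep}{\epsilon}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
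\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Tensor semigroups of Kac--Moody algebras]{The tensor semigroup for Kac--Moody algebras\\ with no Cartan entry $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when $V(\nu)$ is a component of $V(\lambda)\otimes V(\mu)$ for every symmetrizable Kac--Moody algebra whose Cartan matrix has no entry $-1$.
In rank $n$, the criterion consists of at most $n+2$ tests of whether a given weight occurs in an irreducible module.
The proof constructs an explicit functional on words and transports it along a sequence of reflections.
It follows that every integer $d\ge2$ is a saturation factor for these algebras, and that positivity of their tensor product multiplicities is decidable in polynomial time, as conjectured by Mulmuley and Sohoni.
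\end{abstract}

\maketitle

\section{Introduction}

The tensor product of two irreducible integrable highest weight modules over a symmetrizable Kac--Moody algebra $\g$ is a direct sum of modules of the same kind. The triples $(\lambda,\mu,\nu)$ with $V(\nu)\subseteq V(\lambda)\otimes V(\mu)$ form the \emph{tensor semigroup} of $\g$. The multiplicities are counted by Kashiwara's crystals~\cite{K91} and by Littelmann's paths~\cite{L94}, but these rules do not say when the set being counted is nonempty. To describe the tensor semigroup is a separate problem, which for $\mathfrak{sl}_n$ is the integral form of Horn's problem.

In finite type, the cone spanned by the tensor semigroup is cut out by the inequalities of Belkale and Kumar~\cite{BK06}. The semigroup is recovered from the cone in type $A$ by the saturation theorem of Knutson and Tao~\cite{KT99}, and a recent preprint~\cite{O26} does the same in type $D$. In every finite type it is recovered up to a saturation factor by work of Kapovich and Millson~\cite{KM08}. Brown and Kumar~\cite{BK14} began the systematic study of the infinite-dimensional case. They conjectured inequalities for the cone, and they treated $A_1^{(1)}$ and $A_2^{(2)}$ by means of the Virasoro algebra. Ressayre~\cite{R22} obtained the cone and saturation factors in all untwisted affine types. In indefinite type, the available results include faces of the cone~\cite{KR19} and particular families of components, such as the PRV components~\cite{Ku89,M89} and the components of $V(\rho)\otimes V(\rho)$ found in~\cite{BP26}. On the computational side, Mulmuley and Sohoni~\cite{MS05} conjectured that membership in the tensor semigroup of any symmetrizable Kac--Moody algebra is decidable in polynomial, and even strongly polynomial, time.

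The goal of this paper is to determine the tensor semigroup itself whenever the Cartan matrix has no entry $-1$. This allows any rank and any underlying graph, and it includes all symmetric hyperbolic algebras of rank two. We prove (see Theorem~\ref{thm:main}) that, for dominant $\lambda,\mu,\nu$, the module $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$ if and only if
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\nu-\mu$ is a weight of $V(\lambda)$,
\item\label{T2} $\nu-\lambda$ is a weight of $V(\mu)$, and
\item\label{T3} $\nu+\alpha_z$ is a weight of $V(\lambda+\mu)$ for every simple root $\alpha_z$ that has coefficient $1$ in $\lambda+\mu-\nu$.
\end{enumerate}
The necessity of the first two conditions is classical. The third condition accounts for every failure of saturation, and it disappears after dilation. Hence every $d\ge2$ is a saturation factor, while $d=1$ is not once the Dynkin diagram has an edge (see Corollary~\ref{cor:saturation}). We also obtain the polynomial time assertion of the Mulmuley--Sohoni conjecture for these algebras (see Theorem~\ref{thm:polytime}).

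For $A_1^{(1)}$, our criterion can be extracted from~\cite{BK14}, where the role of~\ref{T3} is played by the gap in the vacuum module of the Virasoro algebra. To our knowledge, the tensor semigroup has not previously been described for any algebra of indefinite type. We do not treat matrices with an entry $-1$, for which the criterion can fail (see Remark~\ref{rem:sharp}), and we make no claim about strong polynomiality.

The sections are arranged in the following way.
Section~\ref{sec:background} collects the facts we need about Kac--Moody algebras and their weights.
Section~\ref{sec:functionals} restates the problem in terms of functionals on words and proves that the conditions are necessary.
Section~\ref{sec:reflections} reduces sufficiency to a special case by reflections.
Section~\ref{sec:construction} solves that case and proves the main theorem.
Section~\ref{sec:consequences} contains the applications to saturation and complexity.

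\section{Kac--Moody algebras and their weights}
\label{sec:background}

We work over $\CC$ and follow~\cite{Kac90}. Let $A=(A_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $I$ finite, and let $\g$ be its Kac--Moody algebra. The simple roots $\alpha_i$ are linearly independent, and the simple coroots $h_i$ satisfy $\inner{h_i}{\alpha_j}=A_{ij}$. We write $W$ for the Weyl group, $s_i$ for the simple reflections, $\Lambda_i$ for fundamental weights, $Q\supseteq Q^+$ for the root lattice and its positive cone, and $P^+$ for the set of dominant integral weights. The generators $f_i$ generate the subalgebra $\n^-$.

For $\lambda\in P^+$, let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, and let $\Omega(\lambda)$ be its set of weights. This set is $W$-stable, and its $\alpha_i$-strings are finite and unbroken~\cite[Props.~3.6 and~10.1]{Kac90}. Neither these facts nor the next lemma require $A$ to be symmetrizable.

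\begin{lemma}
\label{lemma:strings}
The set $\Omega(\lambda)$ is the smallest set that contains $\lambda$ and, together with $\eta$, contains $\eta-k\alpha_i$ for all $i\in I$ and $1\le k\le\inner{h_i}{\eta}$.
\end{lemma}

\begin{proof}
The set $\Omega(\lambda)$ has this closure property. If $\eta\neq\lambda$ is a weight, then so is $\eta+\alpha_i$ for some $i$. Let $\eta'$ be the top of the $\alpha_i$-string through $\eta$. Then $\eta=\eta'-k\alpha_i$ with $1\le k\le\inner{h_i}{\eta'}$, and we conclude by induction on the height of $\lambda-\eta$.
\end{proof}

A weight $\eta$ is \defn{nondegenerate} with respect to $\lambda$ if $\lambda-\eta\in Q^+$ and each connected component of the support of $\lambda-\eta$ contains some $i$ with $\inner{h_i}{\lambda}>0$.

\begin{prop}[See {\cite[\S11.2]{Kac90}}]
\label{prop:weights}
Every element of $\Omega(\lambda)$ is nondegenerate with respect to $\lambda$. Conversely, every $\eta\in P^+$ that is nondegenerate with respect to $\lambda$ lies in $\Omega(\lambda)$.
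\end{prop}

The set $\Omega(\lambda)+\Omega(\mu)$ is $W$-stable, and its elements are nondegenerate with respect to $\lambda+\mu$. Therefore
\begin{equation}
\label{eq:sum}
\Omega(\lambda)+\Omega(\mu)\subseteq\Omega(\lambda+\mu).
\end{equation}

\begin{thm}[See {\cite[Thm.~9.11, Cors.~10.4 and~10.7]{Kac90}}]
\label{thm:presentation}
Let $A$ be symmetrizable and $\lambda,\mu\in P^+$. Then $U(\n^-)$ is defined by the relations $(\ad f_i)^{1-A_{ij}}f_j=0$ for $i\neq j$, we have
\[
V(\lambda)\cong U(\n^-)\Big/\sum_{i\in I}U(\n^-)f_i^{\inner{h_i}{\lambda}+1},
\]
and $V(\lambda)\otimes V(\mu)$ is a direct sum of modules $V(\nu)$ with $\nu\in P^+$.
\end{thm}

From now on, $A$ is symmetrizable and has no entry $-1$.

\section{Functionals on words}
\label{sec:functionals}

We will treat $\lambda$ and $\mu$ as two extra letters, which puts the three conditions on the same footing. Let $X=I\sqcup\{\st,\en\}$. The free algebra $\CC\langle X\rangle$ is graded by \defn{content}, with values in $\NN^X$, where $\NN=\{0,1,2,\dotsc\}$. The letter $q$ has content $\ep_q$.

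\begin{dfn}
A \defn{datum} $(a,b)$ consists of integers $a_{pq}\ge0$, for $p\in I$ and $q\in X\setminus\{p\}$, and a vector $b\in\NN^X$, such that $b_\st=b_\en=1$ and, for distinct $p,q\in I$, either $a_{pq}=a_{qp}=0$ or $a_{pq},a_{qp}\ge2$.
\end{dfn}

If $a_{pq}>0$, then we call $p$ and $q$ \defn{neighbors} of each other and write $p\sim q$. For $p\in I$ and $\gamma\in\NN^X$, set
\[
\pi_p(\gamma)=\sum_{q\neq p}a_{pq}\gamma_q-2\gamma_p,
\qquad\qquad
N_p=\sum_{q\sim p}b_q.
\]
The \defn{support} is the set of $q\in X$ with $b_q>0$. A letter $z\in X$ is \defn{thin} if $b_z=1$. A letter $p\in I$ in the support is \defn{large} if $b_p\ge N_p$, and \defn{small} otherwise.

\begin{ex}
Let $\lambda,\mu,\nu\in P^+$ with $\lambda+\mu-\nu=\sum_{i}b_i\alpha_i\in Q^+$. The \defn{datum of the triple} $(\lambda,\mu,\nu)$ is given by these $b_i$ and
\[
a_{ij}=-A_{ij},\qquad a_{i\st}=\inner{h_i}{\lambda},\qquad a_{i\en}=\inner{h_i}{\mu}.
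\]
It satisfies $\pi_i(b)=\inner{h_i}{\nu}$.
\end{ex}

We say that a linear form $\psi$ on $\CC\langle X\rangle$ \defn{annihilates} $x$ if $\psi(uxv)=0$ for all $u$ and $v$.

\begin{dfn}
A \defn{solution} of $(a,b)$ is a nonzero linear form $\psi$ on $\CC\langle X\rangle$ that is supported on words of content $b$ beginning with $\st$ and ending with $\en$, and that annihilates
\begin{equation}
\label{eq:serre}
(\ad p)^{a_{pq}+1}q\qquad\text{for all }p\in I\text{ and }q\in X\setminus\{p\}.
\end{equation}
\end{dfn}

The first assertion below is a form of the multiplicity formula of Parthasarathy, Ranga Rao, and Varadarajan~\cite{PRV67}.

\begin{prop}
\label{prop:PRV}
Let $\lambda,\mu,\nu\in P^+$ with $\lambda+\mu-\nu\in Q^+$. Then $V(\nu)\subseteq V(\lambda)\otimes V(\mu)$ if and only if the datum of $(\lambda,\mu,\nu)$ has a solution. In this case, \ref{T1}--\ref{T3} hold.
\end{prop}

\begin{proof}
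Write $U=U(\n^-)$. By Theorem~\ref{thm:presentation}, the multiplicity of $V(\nu)$ is the dimension of the weight $\nu$ part of the $\n^-$-coinvariants of $V(\lambda)\otimes V(\mu)$. Making $V(\lambda)$ a right module by the antipode, we identify the coinvariants with
\[
V(\lambda)\otimes_UV(\mu)=U\Big/\Bigl(\sum_if_i^{a_{i\st}+1}U+\sum_iUf_i^{a_{i\en}+1}\Bigr).
\]
Since $\psi$ vanishes on words in which a letter precedes $\st$ or follows $\en$, annihilating~\eqref{eq:serre} means exactly that $u\mapsto\psi(\st u\en)$ descends to this quotient under $i\mapsto f_i$. This proves the first assertion.

Now suppose $\psi(\st w\en)\neq0$ for a word $w$. Then every prefix of $w$ is nonzero in $V(\lambda)$ and every suffix is nonzero in $V(\mu)$. Taking all of $w$ gives~\ref{T1} and~\ref{T2}. Writing $w=uzv$ gives $\nu+\alpha_z\in\Omega(\lambda)+\Omega(\mu)$, so~\ref{T3} follows from Equation~\eqref{eq:sum}.
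\end{proof}

Let $z$ be a thin letter of a datum, and let $\delta_z$ be the sum of the $\ep_q$ with $q\in\{\st,\en\}\setminus\{z\}$. A \defn{step} at $p\in I$ replaces $\gamma$ by $\gamma+k\ep_p$, where $1\le k\le\pi_p(\gamma)$. Let $D_z$ be the set of vectors obtained from $\delta_z$ by a sequence of steps at letters other than $z$. By Lemma~\ref{lemma:strings}, the set $D_z$ is a copy of the set of weights of an irreducible integrable highest weight module for the generalized Cartan matrix on $I\setminus\{z\}$ with off-diagonal entries $-a_{pq}$. Invariance under its Weyl group gives
\begin{equation}
\label{eq:W_invariance}
\gamma\in D_z\ \Longrightarrow\ \gamma+\pi_p(\gamma)\ep_p\in D_z\qquad\text{for all }p\in I\setminus\{z\}.
\end{equation}

\begin{dfn}
A datum is \defn{admissible} if $\pi_p(b)\ge0$ for all $p\in I$ and $b-\ep_z\in D_z$ for all thin letters $z$.
\end{dfn}

For the datum of a triple, the conditions at $z=\en$, at $z=\st$, and at $z\in I$ are \ref{T1}, \ref{T2}, and \ref{T3}, respectively. Our task is therefore to show that every admissible datum has a solution.

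\begin{lemma}
\label{lemma:connected}
Let $(a,b)$ be admissible.
\begin{enumerate}
\item\label{item:conn} If $z$ is thin, then every other letter of the support is joined to $\{\st,\en\}\setminus\{z\}$ by a path in the support that avoids $z$.
\item We have $N_p\ge2$ for all $p\in I$ in the support. In particular, large letters are not thin.
\item No two large letters are neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
A step at $p$ requires a neighbor of $p$ to be present already, which gives~(1). If $N_p\le1$, then $p$ has no neighbor in the support or has a single thin one, contradicting~(1). If $p\sim q$ are both large, then $b_p\ge N_p\ge b_q\ge N_q\ge b_p$. Hence $\{p,q\}$ is a connected component of the support, again contradicting~(1).
\end{proof}

\section{Reflections}
\label{sec:reflections}

Fix an admissible datum, and let $M$ be twice the sum of the entries of its vector $b$. All data in this section are derived from this one and have entrywise smaller or equal $b$. We use the same $M$ for all of them.

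\begin{dfn}
\label{def:reflection}
Let $i$ be a large letter and $z$ a thin neighbor of $i$. The pair $(i,z)$ is \defn{tight} if
\[
\kappa(i,z):=\sum_{q\neq i,z}a_{iq}b_q-b_i\le N_i-3.
\]
In this case, the \defn{reflection} $(a',b')$ of $(a,b)$ at $(i,z)$ is obtained by setting
\[
b'_i=\kappa(i,z),\qquad a'_{iz}=a'_{zi}=0,\qquad a'_{jz}=a'_{zj}=M\quad\text{for all }j\sim i\text{ with }j\neq z,
\]
and keeping everything else. Entries whose first index is $\st$ or $\en$ are ignored.
\end{dfn}

Thus $z$ is disconnected from $i$ and is joined to all other neighbors of $i$. We use primes for quantities computed in $(a',b')$.

\begin{lemma}
\label{lemma:admissible}
The reflection of an admissible datum at a tight pair $(i,z)$ is an admissible datum, and $b'_i<b_i$.
\end{lemma}

\begin{proof}
We have $b'_i<N_i\le b_i$. Since $b'_i=b_i+\pi_i(b-\ep_z)$, Equation~\eqref{eq:W_invariance} gives $b'-\ep_z\in D_z=D'_z$. In particular, $b'_i\ge0$ and $N_i\ge3$.

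Call $p\in I$ \emph{near} if $p=i$ or $p\sim i$ in $(a,b)$, and \emph{far} otherwise. For far $p$, the function $\pi_p$ is unchanged and does not involve the coordinate $i$, so $\pi'_p(b')\ge0$. We have $\pi'_i(b')=b_i-b'_i>0$. Every other near letter $p$ has $a'_{pq}=M$ for some $q$ in the support, so $\pi'_p(b')\ge M-2b_p\ge0$.

It remains to show $b'-\ep_y\in D'_y$ when $y\neq z$ and $b'_y=1$. Put $y_0=y$ if $y\neq i$, and choose $y_0\in\{\st,\en\}\setminus\{z\}$ if $y=i$. Then $\delta_y\ge\delta_{y_0}$. Take a sequence of steps for $(a,b)$ from $\delta_{y_0}$ to $b-\ep_{y_0}$, which we call the old sequence. We build a sequence for $(a',b')$ starting from $\delta_y$.

We first make $z$ present. There is nothing to do if $z\in\{\st,\en\}$. If $z\in I$, follow the old sequence until just before its first step at a near letter $p$. At that moment, some neighbor $q$ of $p$ is present, and $q$ is far or lies in $\{\st,\en\}$. If $p=z$ or $p=i$, then $q$ is a neighbor of $z$ in $(a',b')$, so we can add $z$. Otherwise, $p\neq y$ and $p$ is a neighbor of both $q$ and $z$ in $(a',b')$, so we add one copy of $p$ and then $z$.

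Next, add all missing copies of each neighbor $j\in I\setminus\{y,z\}$ of $i$, which is possible because $a'_{jz}=M$. Now $\pi'_i\ge N_i-2>b'_i$, so we can add $b'_i$ copies of $i$, and we do so if $y\neq i$. Finally, perform the remaining far steps of the old sequence in order. They are valid because the far coordinates agree with those in the old sequence, and all other coordinates except $i$ are at least as large. We end at $b'-\ep_y$.
\end{proof}

Let $Z$ be the set of thin letters of the initial datum. We reflect at tight pairs $(i,z)$ with $z\in Z$ for as long as there are any. By Lemma~\ref{lemma:admissible}, the process stops after finitely many pairs $(i_1,z_1),\dotsc,(i_\ell,z_\ell)$, and we fix this sequence. Large letters are not thin, so the letters of $Z$ remain thin and no $i_m$ lies in $Z$. Adjacency between letters outside of $Z$ never changes.

For $z\in Z$, let
\[
C_z=\{i_m:1\le m\le\ell,\ z_m\neq z\}.
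\]
We also attach a set $R_z$ to each datum of the sequence. Initially all $R_z$ are empty. The reflection at $(i,z)$ replaces $R_z$ by
\[
R'_z=\{i\}\cup\{r\in R_z:r\not\sim i\}
\]
and does not change $R_y$ for $y\neq z$.

\begin{lemma}
\label{lemma:sequence}
The sequence has the following properties.
\begin{enumerate}
\item\label{item:R} In each datum, every $r\in R_z$ satisfies $r\not\sim z$ and $b_r\le N_r-2$, and $a_{jz}=M$ for all neighbors $j\in I$ of $r$.
\item\label{item:apart} If $z_m\neq z_n$, then $i_m$ and $i_n$ are distinct and are not neighbors.
\item\label{item:last} The last datum has no tight pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that if $a_{jz}=M$, then $(j,y)$ is not tight for any $y\neq z$, because $\kappa(j,y)\ge M-b_j>N_j$.

We prove~(1) by induction. Consider the reflection at $(i,z)$. The claim for $i\in R'_z$ holds by Definition~\ref{def:reflection}, since $N'_i=N_i-1$. Now let $r\in R_y\cap R'_y$. Then $r\neq i$ since $r$ is not large, and $r\notin Z$. Moreover $r\not\sim i$, by the definition of $R'_z$ if $y=z$ and by the note above if $y\neq z$. Hence $b_r$, $N_r$, and the neighbors of $r$ are unchanged, and $a'_{jy}=M$ for the neighbors $j\in I$ of $r$.

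Say that $j\in I\setminus Z$ is \emph{attached} to $z$ if $a_{jz}=M$ or $j\in R_z$. Such a letter forms no tight pair with any $y\neq z$. It also remains attached to $z$ at all later stages: the entry $a_{jz}$ ceases to be $M$ only when $j$ enters $R_z$, and it is reset to $M$ when $j$ leaves $R_z$. After the reflection at $(i_m,z_m)$, the letter $i_m$ and its neighbors outside of $Z$ are attached to $z_m$. This proves~(2). Finally, a tight pair $(j,y)$ in the last datum would have $y\notin Z$, and hence $y=i_m$ for some $m$. Then $j$ is attached to $z_m\neq y$, which is impossible.
\end{proof}

An arbitrary solution of $(a',b')$ need not yield one of $(a,b)$, since the relations between $z$ and the neighbors of $i$ have been dropped. We compensate by imposing further relations.

\begin{dfn}
\label{def:regular}
For a datum in the sequence and $z\in Z$, let $\cR_z$ be the span of the brackets $[x,w]$, where $x$ and $w$ are homogeneous Lie elements of $\CC\langle X\rangle$ such that
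\begin{itemize}
\item the content $\gamma$ of $x$ satisfies $\gamma_z=0$ and $\pi_r(\gamma)<0$ for some $r\in R_z$, and
\item $w$ contains $z$ exactly once, and its other letters lie in $C_z$.
\end{itemize}
A solution is \defn{regular} if it annihilates $\cR_z$ for all $z\in Z$.
\end{dfn}

The automorphism $\sigma$ in the next proof is the classical counterpart of Lusztig's braid symmetry~\cite[Ch.~38]{Lu93}. We apply it to all letters except $z$.

\begin{prop}
\label{prop:lift}
Let $(a,b)$ and $(a',b')$ be consecutive data in the sequence. If $(a',b')$ has a regular solution, then so does $(a,b)$.
\end{prop}

\begin{proof}
Let $(i,z)$ be the reflected pair and $\psi'$ a regular solution of $(a',b')$. Let $\cA$ be the quotient of $\CC\langle X\rangle$ by the relations $(\ad i)^{a_{iq}+1}q=0$ for $q\neq i,z$. These are common to both data, so $\psi'$ is a form on $\cA$. For $q\neq i,z$, let $V_q$ be the span of the $(\ad i)^kq$ with $0\le k\le a_{iq}$. By Lazard elimination (see~\cite[\S0.3]{Re93}), the $V_q$ generate the tensor algebra $T$ on $\bigoplus_qV_q$, and the letters other than $z$ generate
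\[
\cA_0=\CC[i]\otimes T=T\otimes\CC[i].
\]
The part of $\cA$ of degree one in $z$ is $\cA_0z\cA_0\cong\cA_0\otimes\cA_0$. Hence a form $\psi$ on this part that vanishes on $i\cA+\cA i$ is the same as a form $\omega$ on $T\otimes T$, via $\omega(u\otimes v)=\psi(uzv)$. Let $\omega'$ correspond to $\psi'$.

Let $\sltwo=\langle e,h,f\rangle$ act on $T$ by derivations, with $f=\ad i$, so that $V_q$ is irreducible with highest weight vector $q$. An element of content $\gamma$ has weight $\pi_i(\gamma)$. The algebra automorphism $\sigma=\exp(f)\exp(-e)\exp(f)$ of $T$ sends content $\gamma$ to content $\gamma+\pi_i(\gamma)\ep_i$ and fixes the letters $q\not\sim i$. Both $\sltwo$ and $\sigma$ preserve the Lie algebra generated by the $V_q$, which contains every homogeneous Lie element without $z$ other than the multiples of $i$. Extend $\sigma$ to the subalgebra $\cB$ generated by $T$ and $z$ by setting $\sigma z=z$.

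Define $\psi$ by $\omega=\omega'\circ(\sigma\otimes\sigma)$. Then $\psi$ is nonzero, it is supported in content $b$, and $\psi=\psi'\circ\sigma$ on $\cB$. For $q\neq i,z,\st$, the form $\omega'$ vanishes on the $\sigma$-stable space $V_qT\otimes T$, because $V_q\subseteq q\cA+i\cA$. Since $q\cA_0\subseteq V_qT+i\cA_0$, the form $\psi$ vanishes on words beginning with $q$. If $z\neq\st$, the same argument with $1\otimes T$ handles words beginning with $z$. By symmetry, $\psi$ is supported on words from $\st$ to $\en$.

We will use two observations.
\begin{enumerate}[label=(\alph*)]
\item\label{obs:one} If $x\in\cB$ has degree one in $z$ and $\psi'$ annihilates $\sigma x$, then $\psi$ annihilates $x$. This holds because $\cA_0x\cA_0\subseteq TxT+i\cA+\cA i$.
\item\label{obs:zero} If $\psi'$ annihilates an $\sltwo$-submodule $Y\subseteq T$, then so does $\psi$. This holds because $TYT$ is $\sigma$-stable and $\cA_0Y\cA_0=\CC[i]\,TYT=TYT\,\CC[i]$.
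\end{enumerate}

We begin with the relation~\eqref{eq:serre} for $(p,q)=(i,z)$. Since $\psi$ vanishes on the image of $\ad i$, we have
\[
\psi\bigl(u\,(\ad i)^n(z)\,v\bigr)=(-1)^n\omega\bigl(f^n(u\otimes v)\bigr)\qquad(u,v\in T),
\]
and likewise for $\psi'$. As $a'_{iz}=0$, we obtain $\omega'\circ f=0$. Moreover, $\omega'$ is supported in weight $m=b_i-b'_i$. Thus $\omega'$, and with it $\omega$, vanishes on every irreducible summand of $T\otimes T$ whose highest weight is not $m$. Hence $\omega\circ f^{m+1}=0$. This suffices because $a_{iz}-m=\pi_i(b)\ge0$.

Next, let $x=(\ad p)^{a_{pq}+1}q$ with $p\neq i$ and $p,q\neq z$. Then $x\in T$ is a relation of both data, and $ex=0$. The latter is clear for $q\neq i$, while for $q=i$ we have $ex=-a_{ip}(\ad p)^{a_{pi}}p=0$. So the $(\ad i)^kx$ span a submodule, and~\ref{obs:zero} applies.

The remaining relations~\eqref{eq:serre} either contain $z$ twice, in which case there is nothing to prove, or have the form $x=\pm(\ad j)^nz$ with $j\neq i,z$ and $n\ge1$. If $j\not\sim i$, then $\sigma x=x$ is also a relation of $(a',b')$. If $j\sim i$, then $\sigma j$ has weight $-a_{ij}<0$ and $i\in R'_z$. Thus $[\sigma j,z]\in\cR'_z$, and $\psi'$ annihilates $\sigma x$. In both cases~\ref{obs:one} applies. Therefore $\psi$ is a solution.

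Now take $[x,w]\in\cR_z$, with $\gamma$ and $r$ as in Definition~\ref{def:regular}. Then $x\in T$ because $\gamma_r>0$, and $\sigma w=w$ by Lemma~\ref{lemma:sequence}(\ref{item:apart}). Let $\gamma'$ be the content of $\sigma x$. If $r\not\sim i$, then $r\in R'_z$ and $\pi'_r(\gamma')=\pi_r(\gamma)<0$. If $r\sim i$, then $2\gamma_r>a_{ri}\gamma_i\ge2\gamma_i$, and so
\[
\pi'_i(\gamma')=-\pi_i(\gamma)\le2\gamma_i-a_{ir}\gamma_r<0.
\]
In both cases $[\sigma x,w]\in\cR'_z$, and~\ref{obs:one} applies.

Finally, take $[x,w]\in\cR_y$ with $y\neq z$. We have $i\in C_y$ and $z\notin C_y$, and the letters of $R_y=R'_y$ are neither equal nor adjacent to $i$. Hence $\cR_y=\cR'_y$, and the conditions on $x$ and $w$ do not involve the number of letters $i$ in either one. In particular, the brackets without $z$ span an $\sltwo$-submodule of $T$, which is handled by~\ref{obs:zero}. Suppose $x$ contains $z$ once. Then $x\in\ad(\cA_0)z$, so $x$ is a sum of terms $(\ad i)^kx_k$ with $x_k\in\ad(T)z\subseteq\cB$ homogeneous. By the Leibniz rule, $[x,w]$ lies in the ideal generated by the elements $[x_k,(\ad i)^lw]$. These lie in $\cB$, and $\sigma$ maps them into $\cR'_y$, so~\ref{obs:one} applies. Thus $\psi$ is regular.
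\end{proof}

\section{Separated words and the tensor semigroup}
\label{sec:construction}

Let $(a,b)$ be the last datum of the sequence from Section~\ref{sec:reflections}, and let $R=\bigcup_zR_z$. By Lemma~\ref{lemma:sequence}, the union is disjoint and no two letters of $R$ are neighbors. Recall that $R\cap Z=\emptyset$.

Consider a word that begins with $\st$, ends with $\en$, and otherwise has letters in $I$. For $p\in I$, a \defn{$p$-gap} is the factor strictly between two consecutive occurrences of neighbors of $p$.

\begin{dfn}
Such a word is \defn{separated} if, for all $p\in I$, every occurrence of $p$ lies in a $p$-gap and no $p$-gap contains $p$ twice. It is \defn{strongly separated} if, in addition, no $r$-gap contains both $r$ and $z$ when $r\in R_z$.
\end{dfn}

Define $\bar b\le b$ by $\bar b_i=N_i-1$ if $i$ is large and $\bar b_q=b_q$ for all other $q$. By Lemma~\ref{lemma:connected}, the vectors $\bar b$ and $b$ have the same support. The first part of the next proof is an ear decomposition in the sense of Whitney~\cite{W32}.

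\begin{lemma}
\label{lemma:word}
There is a strongly separated word of content $\bar b$.
\end{lemma}

\begin{proof}
Given a separated word of content $\gamma\le\bar b$, call $q$ \emph{finished} if $\gamma_q=\bar b_q$. Counting gaps shows that
\begin{equation}
\label{eq:finished}
\text{all neighbors of a finished large letter are finished.}
\end{equation}
Inserting a letter only subdivides or creates gaps for the other letters. Hence the following moves preserve separated words:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} insert $p$ into a $p$-gap that does not contain $p$;
\item\label{M2} replace an occurrence of $p$ by $pqp$, where $p,q\in I$ are neighbors;
\item\label{M3} insert a word $q_1\dotsm q_n$ of distinct absent letters between two occurrences $p$ and $p'$, where $p\sim q_1\sim\dots\sim q_n\sim p'$.
\end{enumerate}

The word $\st\en$ is separated, so there is a longest separated word of content at most $\bar b$. We claim that it contains every letter of the support. If not, let $S$ be a connected component of the set of absent letters of the support. By Lemma~\ref{lemma:connected}(\ref{item:conn}), some letter of the word has a neighbor in $S$. If there are two such occurrences, then~\ref{M3} gives a longer word. Otherwise, $S$ has a single neighbor $p$ in the rest of the support, and $\gamma_p=1$. Then $p$ is not thin, again by Lemma~\ref{lemma:connected}(\ref{item:conn}). So $p$ is unfinished: this is clear if $p$ is small and follows from~\eqref{eq:finished} if $p$ is large. Now~\ref{M2} gives a longer word, and the claim is proved.

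Next, for each $r\in R_z$, delete the occurrence of $r$ in the $r$-gap containing $z$, if there is one. Every neighbor $j\in I$ of $r$ is a neighbor of $z$, and no $j$ lies between $z$ and the deleted letter. Thus the word remains separated. It is now strongly separated, and it contains every letter of the support outside of $R$.

Take a longest word with these two properties and content at most $\bar b$, and suppose $p$ is unfinished. The letters of $Z$ are finished. If $p$ has an unfinished neighbor, then one of the two letters is not in $R$ and so is present. Then~\ref{M2} gives a longer word, which is still strongly separated. Hence all neighbors of $p$ are finished, and none of them is large by~\eqref{eq:finished}. So there are exactly $N_p-1$ $p$-gaps. We have $\gamma_p<\bar b_p\le N_p-1$, and $\bar b_p\le N_p-2$ if $p\in R_z$. Thus~\ref{M1} can be applied, avoiding the gap that contains $z$ if $p\in R_z$. This is a contradiction.
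\end{proof}

Fix a word $w$ as in Lemma~\ref{lemma:word}. The missing copies of the large letters will be supplied by products of differences encoded by graphs, as in classical invariant theory~\cite{Ke94}.

\begin{lemma}
\label{lemma:polynomial}
Let $i$ be large, let $N=N_i$, and let $q_1,\dotsc,q_N$ be the occurrences of neighbors of $i$ in $w$, from left to right. There is a product $\Phi_i$ of $b_i$ differences $x_n-x_m$, with $1\le m<n\le N$, that is divisible by $\prod_{m<N}(x_{m+1}-x_m)$ and has degree at most $a_{iq_m}$ in each $x_m$.
\end{lemma}

\begin{proof}
Let $d_m=1$ for $m\in\{1,N\}$ and $d_m=2$ otherwise, and put $c_m=a_{iq_m}-d_m$. Then $c_m\ge0$, since $a_{iq_m}=1$ is possible only for $q_m\in\{\st,\en\}$. Let $c=\sum_mc_m$ and $k=b_i-(N-1)$. We need a loopless multigraph on $\{1,\dotsc,N\}$ with $k$ edges in which $m$ has degree at most $c_m$.

We have $c-2k=\pi_i(b)\ge0$. We claim that $k\le c-c_m$ for all $m$. If $q_m$ is thin, then $(i,q_m)$ is not tight, so
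\[
c-c_m-k=\kappa(i,q_m)-(N-1)+d_m\ge0.
\]
Otherwise, the same letter occurs at some $n\neq m$, and $c_n\ge c_m-1$. Hence $c-c_m\ge\lfloor c/2\rfloor\ge k$.

These inequalities give $\sum_m\min(c_m,k)\ge2k$. So there is a weakly increasing list of length $2k$ in which each $m$ appears at most $\min(c_m,k)$ times. Join its $l$-th entry to its $(l+k)$-th entry for $1\le l\le k$.
\end{proof}

\begin{prop}
\label{prop:core}
The last datum has a regular solution.
\end{prop}

\begin{proof}
For a word $u$, let $u^\circ$ be obtained by deleting all large letters. Call two of the remaining letters \emph{linked} if they are equal, are neighbors, have a common large neighbor, or if one of them is $\st$ or $\en$. Let $\cW$ be the set of words obtained from $w^\circ$ by repeatedly exchanging consecutive letters that are not linked; this is a commutation class in the sense of Cartier and Foata~\cite{CF69}.

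Regard $\Phi_i$ as a polynomial in the variables $y_m=x_{m+1}-x_m$ for $1\le m<N_i$. Put $\partial_m=\partial/\partial y_m$ and $\partial_0=\partial_{N_i}=0$, so that $\partial/\partial x_m=\partial_{m-1}-\partial_m$. Let $u$ be a word of content $b$ with $u^\circ\in\cW$. The neighbors of a large letter $i$ occur in $u$ in the same order as in $w$. Let $k_{i,m}$ be the number of occurrences of $i$ in $u$ that are preceded by exactly $m$ of them. Define the scalar
\[
\psi(u)=\prod_{i\text{ large}}\Biggl(\prod_{m=0}^{N_i}\partial_m^{k_{i,m}}\Biggr)\Phi_i,
\]
and set $\psi(u)=0$ for all other words. Then $\psi\neq0$ because every $\Phi_i$ is nonzero.

Suppose $\psi(u)\neq0$. Then each large letter $i$ occurs only in $i$-gaps, so $u$ begins with $\st$ and ends with $\en$. Also, $i$ occurs in every $i$-gap, because each $y_m$ divides $\Phi_i$. Keep one $i$ in each $i$-gap, for every large $i$. In the resulting subword of $u$, the occurrences of any two neighboring letters are in the same relative order as in $w$. Since $w$ is strongly separated, we obtain the following.
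\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $p$ is small, then a neighbor of $p$ occurs in $u$ before the first $p$, after the last $p$, and between any two occurrences of $p$.
\item\label{S2} If $r\in R_z$, then a neighbor of $r$ occurs in $u$ between $z$ and any occurrence of $r$.
\end{enumerate}
For~\ref{S2}, we used that the separating letter in $w$ is a neighbor of both $r$ and $z$.

We now check the relations~\eqref{eq:serre}, where we may assume $p$ and $q$ lie in the support. Let $p=i$ be large. If $q\not\sim i$, then exchanging consecutive letters $i$ and $q$ changes neither $u^\circ$ nor any exponent. If $q\sim i$, then $\psi\bigl(u_1(\ad i)^n(q)u_2\bigr)$ is either zero term by term or a multiple of a derivative of $(\partial_{m-1}-\partial_m)^n\Phi_i$, where $q_m=q$. This vanishes for $n>a_{iq}$.

Let $p$ be small. Suppose first that $q\in\{\st,\en\}$, say $q=\st$. Only the term $\st p^{a_{p\st}+1}$ can contribute, and it is excluded by~\ref{S1}. Next, suppose $q\in I$ and $q\sim p$. Then $a_{pq}\ge2$, so every word in $(\ad p)^{a_{pq}+1}q$ contains $pp$ and is excluded by~\ref{S1}. The relation $[p,q]$ with $q\not\sim p$ large was treated above, so let $q\not\sim p$ be small. If $p$ and $q$ have a common large neighbor $i$, then $\psi$ vanishes on both $u_1pqu_2$ and $u_1qpu_2$, as each has an empty $i$-gap. Otherwise, $p$ and $q$ are not linked, and $\psi$ takes the same value on these two words. Hence $\psi$ is a solution.

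For regularity, let $r\in R_z$, suppose $\psi(u)\neq0$, and let $\gamma$ be the content of a factor of $u$ containing $z$. The letter $r$ is not large. By~\ref{S1} and~\ref{S2}, the $\gamma_r+1$ occurrences of $r$ and $z$ in this factor are separated by at least $\gamma_r$ occurrences of neighbors $j\in I$ of $r$. Since $a_{rj}\ge2$, we get $\pi_r(\gamma)\ge0$. On the other hand, the letters of $C_z\cup\{z\}$ do not contribute to $\pi_r$, by Lemma~\ref{lemma:sequence}. Thus every word appearing in a bracket from Definition~\ref{def:regular} contains $z$ and has $\pi_r<0$ for some $r\in R_z$. No such word is a factor of $u$, so $\psi$ annihilates $\cR_z$.
\end{proof}

We can now describe the tensor semigroup.

\begin{thm}
\label{thm:main}
Let $\g$ be a symmetrizable Kac--Moody algebra whose Cartan matrix has no entry $-1$, and let $\lambda,\mu,\nu\in P^+$. Then $V(\nu)\subseteq V(\lambda)\otimes V(\mu)$ if and only if
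\[
\nu-\mu\in\Omega(\lambda),\qquad\qquad\nu-\lambda\in\Omega(\mu),
\]
and $\nu+\alpha_z\in\Omega(\lambda+\mu)$ for every $z\in I$ such that $\alpha_z$ has coefficient $1$ in $\lambda+\mu-\nu$.
\end{thm}

\begin{proof}
Either side implies $\lambda+\mu-\nu\in Q^+$. The conditions are necessary by Proposition~\ref{prop:PRV}. If they hold, then the datum of $(\lambda,\mu,\nu)$ is admissible, and we form its sequence of reflections. The last datum has a regular solution by Proposition~\ref{prop:core}. Applying Proposition~\ref{prop:lift} repeatedly, we obtain a solution of the first datum. The claim follows from Proposition~\ref{prop:PRV}.
\end{proof}

\begin{ex}
\label{ex:gap}
Let $i$ and $j$ be joined in the Dynkin diagram, and take $\lambda=\mu=\Lambda_i$ and $\nu=2\Lambda_i-k(\alpha_i+\alpha_j)$ with $k\ge1$. Then $\nu$ and $\nu-\Lambda_i$ are dominant, so~\ref{T1} and~\ref{T2} hold by Proposition~\ref{prop:weights}. For $k=1$, condition~\ref{T3} fails because $2\Lambda_i-\alpha_j\notin\Omega(2\Lambda_i)$. Hence $V(\nu)$ occurs exactly when $k\ge2$. For $k=2$, the letter $j$ is large, $w=\st iji\en$, and $\Phi_j=(x_2-x_1)^2$. The solution is supported on the single word $\st ijji\en$.
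\end{ex}

\begin{ex}
Condition~\ref{T3} also matters for regular $\lambda$ and $\mu$. Let $I=\{1,2\}$ with $A_{12}=A_{21}=-4$, and put $\rho=\Lambda_1+\Lambda_2$. The weight $\nu=2\rho-3\alpha_1-\alpha_2=12\Lambda_2$ is dominant, and $\nu-\rho\in\Omega(\rho)$. However, $2\rho-3\alpha_1\notin\Omega(2\rho)$, so $V(\nu)$ does not occur in $V(\rho)\otimes V(\rho)$.
\end{ex}

\begin{remark}
\label{rem:sharp}
Both sides of Theorem~\ref{thm:main} depend only on the submatrix of $A$ indexed by the support of $\lambda+\mu-\nu$, so it is enough for that submatrix to have no entry $-1$. The hypothesis cannot be dropped. For $\mathfrak{sl}_3$, the triple $\lambda=\mu=\nu=6\Lambda_1$ satisfies \ref{T1}--\ref{T3}, but $V(\nu)$ does not occur in $V(\lambda)\otimes V(\mu)$ by the Pieri rule.
\end{remark}

\section{Saturation and complexity}
\label{sec:consequences}

Following~\cite{BK14}, a positive integer $d$ is a \defn{saturation factor} if $V(d\nu)\subseteq V(d\lambda)\otimes V(d\mu)$ whenever $\lambda,\mu,\nu\in P^+$ satisfy $\lambda+\mu-\nu\in Q$ and $V(N\nu)\subseteq V(N\lambda)\otimes V(N\mu)$ for some $N\ge1$. We continue to assume that $A$ has no entry $-1$.

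\begin{cor}
\label{cor:saturation}
Let $\lambda,\mu,\nu\in P^+$ with $\lambda+\mu-\nu\in Q$. The following are equivalent:
\begin{enumerate}
\item $V(N\nu)\subseteq V(N\lambda)\otimes V(N\mu)$ for some $N\ge1$;
\item $\nu-\mu\in\Omega(\lambda)$ and $\nu-\lambda\in\Omega(\mu)$;
\item $V(d\nu)\subseteq V(d\lambda)\otimes V(d\mu)$ for all $d\ge2$.
\end{enumerate}
If the Dynkin diagram has an edge, then the saturation factors of $\g$ are exactly the integers $d\ge2$.
\end{cor}

\begin{proof}
Let $\eta\in\lambda+Q$ and $N\ge1$. Passing to a dominant $W$-conjugate and applying Proposition~\ref{prop:weights}, we see that $\eta\in\Omega(\lambda)$ if and only if $N\eta\in\Omega(N\lambda)$. Since~\ref{T3} is vacuous for $(d\lambda,d\mu,d\nu)$ when $d\ge2$, the equivalence follows from Theorem~\ref{thm:main}. Example~\ref{ex:gap} shows that $1$ is not a saturation factor.
\end{proof}

For the next result, the input consists of $A$, the integers $\inner{h_i}{\lambda}$ and $\inner{h_i}{\mu}$, and the coefficients of $\lambda+\mu-\nu$ in the simple roots, all written in binary. In particular, the rank is not fixed.

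\begin{thm}
\label{thm:polytime}
For symmetrizable Cartan matrices with no entry $-1$, one can decide in polynomial time whether $V(\nu)\subseteq V(\lambda)\otimes V(\mu)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to decide whether $\eta\in\Omega(\Lambda)$ for $\Lambda\in P^+$. Write $x_p=\inner{h_p}{\eta}$. We repeatedly replace $\eta$ by $s_p\eta$ for some $p$ with $x_p<0$, which decreases $\Lambda-\eta$. We reject if $\Lambda-\eta\notin Q^+$, and we apply Proposition~\ref{prop:weights} if $\eta$ becomes dominant. The number of reflections can be exponential, so we group them into rounds.

If $S\subseteq I$ is connected and $\lvert S\rvert\ge2$, then $\sum_{p\in S}A_{pq}\le0$ for all $q\in I$. Hence, as long as $\Lambda-\eta\in Q^+$, we have
\begin{equation}
\label{eq:connected_sum}
\sum_{p\in S}x_p\ge0.
\end{equation}
Let $E=\sum_{x_p<0}x_p^2$. A round begins by choosing a most negative coordinate $x_p=-K$ and applying $s_p$. Assume we do not reject. By Equation~\eqref{eq:connected_sum}, the negative coordinates at neighbors of $p$ now have absolute values summing to at most $K$. If each is at most $3K/4$, then $E$ has dropped by at least $K^2/4$, and the round ends.

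Otherwise, some neighbor $q$ has $x_q=-K'$ with $3K/4<K'\le K$. Apply $s_q$. Unless we reject, Equation~\eqref{eq:connected_sum} gives $K+K'+A_{pq}K'\ge0$. Thus $A_{pq}=-2$ and $x_p=-K''$, where $K''=2K'-K>K/2$. Apply $s_p$. Unless we reject, $K'+K''+A_{qp}K''\ge0$, so $A_{qp}=-2$ as well.

Therefore $x_p+x_q=K-K'$ is invariant under $s_p$ and $s_q$. As we alternate these two reflections, the absolute value of the negative coordinate decreases by $K-K'$ each time. If $K=K'$, then this never stops, and we reject. If not, we continue until $x_p,x_q\ge0$. The result is computed by one division and by summing two arithmetic progressions. Unless we reject, Equation~\eqref{eq:connected_sum} shows that the negative coordinates at neighbors of $p$ or $q$ then have absolute values summing to at most $K-K'<K/4$. So $E$ has again dropped by at least $K^2/4$.

Since $K^2\ge E/\lvert I\rvert$, there are $O\bigl(\lvert I\rvert\log(E+1)\bigr)$ rounds. All integers that appear have polynomial bit length, because $\Lambda-\eta$ decreases and lies in $Q^+$ at the start of each round.
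\end{proof}

\end{document}
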